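\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ee}{\mathrm{e}}

\title{\bfseries A Short Proof of the Tight Bounds for\\ Maximum Multi-Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given subsets $T_1,\dots,T_m$ of $[n]$ and a budget $k$, the maximum $\ell$-multi-coverage problem asks for $k$ subsets with the largest total coverage, where each element counts at most $\ell$ times. Barman, Fawzi, Ghoshal and G\"urp\i nar showed that the ratio $1-\ell^\ell\ee^{-\ell}/\ell!$ can be achieved in polynomial time.

We give a short, self-contained proof of their theorem that uses no linear programming, no rounding and no probability. The algorithm is a deterministic local search, guided by weights due to Chandan, Paccagnan and Marden. Stopping a local search in polynomial time usually costs an $\varepsilon$ in the ratio. We show that the least valuable set of the solution pays for this loss. We also give a short, direct proof of the matching NP-hardness.
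\end{abstract}

\section{Introduction}

Maximum coverage is the problem of choosing $k$ out of $m$ given sets so that their union is as large as possible. The greedy algorithm approximates it within $1-1/\ee$~\cite{NWF}, and doing better is NP-hard~\cite{Feige}. Barman, Fawzi, Ghoshal and G\"urp\i nar~\cite{BFGG} introduced a version that rewards repeated coverage, up to a cap $\ell$. Given $T_1,\dots,T_m\subseteq[n]$ and $k\le m$, the \emph{maximum $\ell$-multi-coverage} problem asks for a size-$k$ set $S\subseteq[m]$ maximizing
\[
C^{(\ell)}(S):=\sum_{e\in[n]}\min\{\ell,s_e\},\qquad\text{where } s_e:=|\{i\in S: e\in T_i\}|.
\]
They identified its approximation threshold as $\rho_\ell:=1-\ell^\ell\ee^{-\ell}/\ell!$.

\subsection{Our Results and Techniques}

Our main contribution is a simpler proof of the main theorem of~\cite{BFGG}. The algorithm there is randomized, and ours is deterministic.

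\begin{theorem}\label{thm:alg}
For every positive integer $\ell$ there is a deterministic polynomial-time algorithm that, given $T_1,\dots,T_m\subseteq[n]$ and $k\le m$, outputs a size-$k$ set $S\subseteq[m]$ with
\[
C^{(\ell)}(S)\ \ge\ \Big(1-\frac{\ell^\ell\ee^{-\ell}}{\ell!}\Big)\max_{O\subseteq[m],\,|O|=k}C^{(\ell)}(O).
\]
\end{theorem}

We also reprove that the ratio is tight. This was shown in~\cite{BFGG} under the Unique Games Conjecture, and in~\cite{BFF} without it.

\begin{theorem}\label{thm:hard}
For every positive integer $\ell$ and every $\varepsilon>0$, it is NP-hard to approximate maximum $\ell$-multi-coverage within a factor $\rho_\ell+\varepsilon$.
\end{theorem}

\paragraph{The Approximation Algorithm}
We credit an element with $w_0$ the first time it is covered, $w_1$ the second time, and so on. We then swap sets as long as the total credit grows noticeably. The analysis gives each element a price, namely its next credit once the least valuable chosen set has been removed. These prices bound the optimum from above, and a recurrence for the weights $w_j$ turns that bound into the value of our solution. The removal leaves a small surplus, which covers the error from stopping early.

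\paragraph{Hardness Result}
We reduce from ordinary Label Cover with an explicit product gadget. The number of sets covering a random point is then a sum of independent variables that are rarely nonzero, and one chain of inequalities compares it with a Poisson variable. This replaces the hypergraph constraint problem, the random partitioning system and the concentration argument of~\cite{BFGG,BFF}.

\subsection{Related Work on Covering Problems and Local Search}

\paragraph{Relax and round.}
The shortest earlier proof of Theorem~\ref{thm:alg} that we know is that of Barman, Fawzi and Ferm\'e~\cite{BFF}, which handles all nondecreasing concave rewards. Like~\cite{BFGG}, it solves a linear program and applies pipage rounding~\cite{AS} to the multilinear extension. It then compares Bernoulli sums with Poisson variables in the convex order, and bounds the resulting Poisson expectation over all rates. The underlying correlation gap was computed earlier by Yan~\cite{Yan}. Fahrbach, Liaee and Zadimoghaddam~\cite{FLZ} recently accelerated this scheme, keeping its analysis and losing an $\varepsilon$. Section~\ref{sec:alg} needs none of these steps and relies on no cited result.

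\paragraph{Local search and utility design.}
For $\ell=1$, local search on a reweighted objective goes back to Gairing~\cite{Gairing} and Filmus and Ward~\cite{FW}. The work closest to ours is that of Chandan, Paccagnan and Marden~\cite[Lemma~1]{CPM}. They construct utilities for which every Nash equilibrium of an $\ell$-coverage game is within $\rho_\ell$ of optimal, using a linear-programming description of the price of anarchy. Our weights are their utilities multiplied by $\rho_\ell$, and~\eqref{eq:rec} below is their recursion. It is also an instance of the Stein--Chen equation for the Poisson distribution~\cite{Chen}.

A bound on equilibria does not by itself give Theorem~\ref{thm:alg}. It does not say how quickly an exact equilibrium can be reached, and an approximate one yields only $\rho_\ell-\varepsilon$. For $\ell=1$, Filmus and Ward remove such a loss by partial enumeration. We add a direct verification of the weights and the pricing argument of Section~\ref{sec:proof}, which gives the exact ratio from a single run. This answers the request in~\cite{BFGG} for a combinatorial $\rho_\ell$-approximation.

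\paragraph{Hardness.}
For $\ell=1$ our gadget is Feige's~\cite{Feige}; see also the formulation in~\cite{Manurangsi}. Reductions from Label Cover to concave coverage appear in~\cite{DMMS,BFF}.

\section{Approximation Algorithm for the $\ell$-Multi-Coverage Problem}\label{sec:alg}

Write $\gamma:=\ell^\ell\ee^{-\ell}/\ell!$, $\rho:=\rho_\ell=1-\gamma$ and $C:=C^{(\ell)}$. We may assume that $k\ge1$ and that at least $k$ of the sets are nonempty, since otherwise the problem is trivial.

\paragraph{Step 1. Set up the potential:}
For $j\ge0$ let
\[
A_j:=1+\frac{j}{\ell}+\frac{j(j-1)}{\ell^2}+\dots+\frac{j!}{\ell^j},
\qquad
B_j:=\frac{\ell}{j+1}+\frac{\ell^2}{(j+1)(j+2)}+\cdots,
\]
and define
\[
w_j:=1-\gamma A_j\quad(j\le\ell),\qquad\qquad w_j:=\gamma B_j\quad(j\ge\ell).
\]
The two formulas agree at $j=\ell$, because $A_\ell+B_\ell=\frac{\ell!}{\ell^\ell}\sum_{i\ge0}\frac{\ell^i}{i!}=1/\gamma$. This is where the ratio comes from. The \emph{potential} of $S\subseteq[m]$ is
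\[
\Phi(S):=\sum_{e\in[n]}(w_0+w_1+\dots+w_{s_e-1}).
\]

\paragraph{Step 2. Search locally:}
Let $\delta:=\gamma/(2k^3)$, and start from any $k$ nonempty sets. While swapping a member of $S$ for a nonmember increases $\Phi$ by more than $\delta$, make such a swap. Then output $S$.

\medskip
Swapping in an empty set cannot increase $\Phi$, since the weights are positive (Lemma~\ref{lem:w}). The output therefore satisfies the hypothesis of the next theorem.

\begin{theorem}\label{thm:local}
Suppose that $S$ indexes $k$ nonempty sets and that no swap increases $\Phi(S)$ by more than $\delta$. Then $C(S)\ge\rho\,C(O)$ for every size-$k$ set $O\subseteq[m]$.
\end{theorem}

\subsection{Properties of the Weights}

\begin{lemma}\label{lem:w}
We have $\rho=w_0>w_1>w_2>\dots>0$. Moreover, reading $jw_{j-1}$ as $0$ when $j=0$,
\begin{align}
jw_{j-1}+\ell(\rho-w_j)&=\min\{\ell,j\} &&(j\ge0),\label{eq:rec}\\
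\ell(w_{j-1}-w_j)&\ge\gamma/(2j^2) &&(j\ge1).\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Since $A_0=1$, we have $w_0=\rho$, which is~\eqref{eq:rec} for $j=0$. For $j\ge1$ the definitions give $\ell A_j=\ell+jA_{j-1}$ and $jB_{j-1}=\ell+\ell B_j$. Hence $jw_{j-1}-\ell w_j$ equals $j-\ell+\gamma\ell$ if $j\le\ell$, and $\gamma\ell$ if $j>\ell$. Adding $\ell\rho=\ell-\gamma\ell$ gives~\eqref{eq:rec}.

As $j$ grows, no term of $A_j$ decreases and no term of $B_j$ increases. The terms $j/\ell$ and $\ell/(j+1)$ alone give $A_j-A_{j-1}\ge1/\ell$ and $B_{j-1}-B_j\ge\ell/(j(j+1))$, which imply~\eqref{eq:gap}. So the weights decrease, and they are positive because $B_j>0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:local} and~\ref{thm:alg}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $s_e$ and $o_e$ be the number of times $S$ and $O$ cover $e$. Removing $i\in S$ lowers the potential by $L_i:=\sum_{e\in T_i}w_{s_e-1}$. Choose $a\in S$ with $L_a$ smallest, and define the prices
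\[
p_e:=w_{s_e-1}\quad(e\in T_a),\qquad\qquad p_e:=w_{s_e}\quad(e\notin T_a).
\]
Write $p(T):=\sum_{e\in T}p_e$. If $i\in S$, then $p(T_i)\le L_i$ because the weights decrease. If $i\notin S$, then swapping $a$ for $i$ changes $\Phi$ by exactly $p(T_i)-L_a$, so $p(T_i)\le L_a+\delta$. Since $|O\setminus S|=|S\setminus O|$ and $L_a$ is smallest, summing over $i\in O$ gives
\begin{equation}\label{eq:swap}
\sum_e o_ep_e=\sum_{i\in O}p(T_i)\ \le\ \sum_{i\in S}L_i+k\delta=\sum_e s_ew_{s_e-1}+k\delta .
\end{equation}
Every price lies in $[0,\rho]$, so $\rho\min\{\ell,o_e\}\le o_ep_e+\ell(\rho-p_e)$. Therefore
\begin{align*}
\rho\,C(O)
&\le\sum_e\big(s_ew_{s_e-1}+\ell(\rho-p_e)\big)+k\delta &&\text{by~\eqref{eq:swap}}\\
&=C(S)-\sum_{e\in T_a}\ell\,(w_{s_e-1}-w_{s_e})+k\delta &&\text{by~\eqref{eq:rec}.}
\end{align*}
The set $T_a$ is nonempty, and each of its elements has $1\le s_e\le k$. By~\eqref{eq:gap}, the last sum is at least $\gamma/(2k^2)=k\delta$. Thus $\rho\,C(O)\le C(S)$.
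\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Only the running time remains. Since $0\le\Phi\le kn$, there are at most $kn/\delta=2k^4n/\gamma$ swaps, each found among at most $km$ candidates.

Exact real arithmetic is not needed. By~\eqref{eq:rec}, each of $w_0,\dots,w_k$ has the form $b+c\gamma$, with rationals $b,c$ of polynomial length. So the gain of a swap, divided by $\delta$, can be estimated within $1/4$ in polynomial time. Accept a swap when this estimate is at least $3/4$. Accepted swaps gain at least $\delta/2$, which at most doubles the bound on their number. Rejected swaps gain less than $\delta$, so Theorem~\ref{thm:local} applies to the output.
\end{proof}

\subsection{Generalization to Fractional Solutions}

The analysis in~\cite{BFGG} also compares the output with the linear relaxation, as needed for the application to list decoding given there. The same comparison holds here. Let $x\in[0,1]^m$ with $\sum_ix_i=k$, and put $o_e:=\sum_{i:\,e\in T_i}x_i$. Since $\sum_{i\notin S}x_i=\sum_{i\in S}(1-x_i)$,
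\[
\sum_eo_ep_e=\sum_i x_i\,p(T_i)\le\sum_{i\in S}\big(x_iL_i+(1-x_i)(L_a+\delta)\big)\le\sum_{i\in S}L_i+k\delta .
\]
This is~\eqref{eq:swap}, and the rest of the proof gives $C(S)\ge\rho\sum_e\min\{\ell,o_e\}$.

\section{Hardness of Approximating the Multi-Coverage Problem}

A \emph{Label Cover} instance consists of a biregular bipartite graph $(U,V,E)$, an alphabet $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$ with $u\in U$ and $v\in V$. A labeling $\sigma:U\cup V\to\Sigma$ \emph{satisfies} $uv$ if $\pi_{uv}(\sigma(v))=\sigma(u)$. We use the standard consequence of the PCP and parallel repetition theorems.

\begin{fact}[\cite{ALMSS,Raz,Feige}]\label{fact:lc}
For every $\tau>0$ there are constants $D\ge1/\tau$ and $R$ with the following property. For Label Cover instances in which $|\Sigma|=R$ and every $u\in U$ has $D$ neighbors, it is NP-hard to distinguish between:
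\begin{itemize}
\item (YES) some labeling satisfies every edge;
\item (NO) no labeling satisfies more than a $\tau$ fraction of the edges.
\end{itemize}
\end{fact}

\subsection{A Poisson Comparison}

Let $g(\lambda):=\E\min\{\ell,\Poi(\lambda)\}$. Its derivative $\Pr[\Poi(\lambda)<\ell]$ lies in $[0,1]$ and decreases with $\lambda$, so $g$ is concave and $1$-Lipschitz. For $Z\sim\Poi(\ell)$ we have $\E[Zw_{Z-1}]=\ell\,\E[w_Z]$, so taking expectations in~\eqref{eq:rec} gives $g(\ell)=\rho\ell$.

\begin{lemma}\label{lem:poi}
Let $0<\eta<1$. Let $X$ be a finite sum of independent nonnegative integer variables of finite mean, each nonzero with probability at most $\eta$. Then $\E\min\{\ell,X\}\le g\big(\E X/(1-\eta)\big)$.
\end{lemma}

\begin{proof}
Let $Y$ be one summand, and let $\nu:=\E Y/(1-\eta)$. For every integer $t\ge1$,
\[
\E\min\{t,Y\}\le\min\{\eta t,(1-\eta)\nu\}\le\frac{t\nu}{t+\nu}\le t(1-\ee^{-\nu/t})\le\E\min\{t,\Poi(\nu)\}.
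\]
The second inequality averages the two terms of the minimum with weights proportional to $\nu$ and $t$. The third is $\ee^x\ge1+x$. For the fourth, write $\Poi(\nu)$ as a sum of $t$ independent copies of $\Poi(\nu/t)$ and count the nonzero ones.

Given that the other summands total $c$, the variable $\min\{\ell,X\}$ is either constant or equal to $c+\min\{\ell-c,Y\}$ with $\ell-c\ge1$. So replacing $Y$ by an independent $\Poi(\nu)$ cannot lower $\E\min\{\ell,X\}$. Replace the summands one at a time.
\end{proof}

\subsection{The Reduction}

Let $\eta:=\min\{\varepsilon/4,1/2\}$, and take an instance from Fact~\ref{fact:lc} with $\tau:=\eta^4/\ell^2$. In particular $D\ge\ell$. Let $N(u)$ denote the neighborhood of $u$.

\medskip\noindent\textbf{Ground Set:} $\Gamma$ consists of all pairs $(u,z)$, where $u\in U$ and $z=(z_\alpha)_{\alpha\in\Sigma}$ assigns an $\ell$-element subset $z_\alpha\subseteq N(u)$ to each label. Its size $|U|\binom D\ell^{R}$ is linear in $|U|$.

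\medskip\noindent\textbf{Set System:} The budget is $k:=|V|$. For each $v\in V$ and $\beta\in\Sigma$ there is a set
\[
T_{v,\beta}:=\{(u,z)\in\Gamma:\ uv\in E\text{ and }v\in z_{\pi_{uv}(\beta)}\}.
\]

\subsection{Proof of Theorem~\ref{thm:hard}}

\subsubsection{Completeness}

Let $\sigma$ satisfy every edge, and choose the sets $T_{v,\sigma(v)}$ for $v\in V$. The point $(u,z)$ lies in $T_{v,\sigma(v)}$ exactly when $v\in z_{\sigma(u)}$. So every point is covered $\ell$ times, and the value is $\ell|\Gamma|$.

\subsubsection{Soundness}

Consider a NO instance and any $S\subseteq V\times\Sigma$ of size $|V|$. The lists $\Lambda(v):=\{\beta:(v,\beta)\in S\}$ have average size $1$. For fixed $u$ and uniform $z$, the number of chosen sets containing $(u,z)$ is
\[
X_u=\sum_{\alpha\in\Sigma}Y_{u,\alpha},\qquad Y_{u,\alpha}:=\sum_{v\in z_\alpha}|\{\beta\in\Lambda(v):\pi_{uv}(\beta)=\alpha\}|.
\]
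The summands $Y_{u,\alpha}$ are independent. The mean of $X_u$ is $\lambda_u=\frac\ell D\sum_{v\in N(u)}|\Lambda(v)|$, whose average over $u$ is $\ell$ by biregularity.

Choose $\sigma(u)\in\Sigma$ to maximize the fraction of $v\in N(u)$ with $\sigma(u)\in\pi_{uv}(\Lambda(v))$, and call this fraction $q_u$. A union bound gives $\Pr[Y_{u,\alpha}>0]\le\ell q_u$ for every $\alpha$.

Next draw $\sigma(v)$ uniformly from $\Lambda(v)$, or arbitrarily if the list is empty. For a uniform edge $uv$, let $G$ be the event $\sigma(u)\in\pi_{uv}(\Lambda(v))$. An edge in $G$ is satisfied with probability at least $1/|\Lambda(v)|$. Hence $\E[\mathbf 1_G/|\Lambda(v)|]\le\tau$, where the ratio is read as $0$ outside $G$. By Cauchy--Schwarz,
\[
(\E_u q_u)^2=\Pr[G]^2\le\E\big[|\Lambda(v)|\big]\cdot\E\big[\mathbf 1_G/|\Lambda(v)|\big]\le\tau .
\]
Thus $\E_u[\ell q_u]\le\eta^2$. By Markov's inequality, $\ell q_u\le\eta$ for all but an $\eta$ fraction of the vertices $u$, and Lemma~\ref{lem:poi} applies to each such $u$. For the others we use $\min\{\ell,X_u\}\le\ell$. Since $g$ is nonnegative, concave and $1$-Lipschitz,
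\[
\frac{C(S)}{|\Gamma|}\le\eta\ell+\E_u\,g\Big(\frac{\lambda_u}{1-\eta}\Big)\le\eta\ell+g\Big(\frac{\ell}{1-\eta}\Big)\le\eta\ell+\rho\ell+\frac{\eta\ell}{1-\eta}\le(\rho+3\eta)\ell .
\]
As $3\eta<\varepsilon$, a $(\rho+\varepsilon)$-approximation would distinguish YES instances from NO instances. \qed

\section{Concluding Remarks}

The surplus in Section~\ref{sec:proof} arises because the least valuable set can be exchanged with every set outside the solution. This is special to the cardinality constraint. The weighted and matroid extensions, discussed in~\cite[Section~2.3]{BFGG} apart from the main theorem, are not reproved here. It would be interesting to obtain the exact ratio for them by an equally short local argument.

\begin{thebibliography}{99}

\bibitem{AS} A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.}, 8(3):307--328, 2004.

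\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3):501--555, 1998.

\bibitem{BFF} S.~Barman, O.~Fawzi, and P.~Ferm\'e. Tight approximation guarantees for concave coverage problems. In \emph{STACS}, 2021. arXiv:2010.00970.

\bibitem{BFGG} S.~Barman, O.~Fawzi, S.~Ghoshal, and E.~G\"urp\i nar. Tight approximation bounds for maximum multi-coverage. In \emph{IPCO}, 2020. arXiv:1905.00640.

\bibitem{CPM} R.~Chandan, D.~Paccagnan, and J.~R. Marden. Tractable mechanisms for computing near-optimal utility functions. In \emph{AAMAS}, 2021. arXiv:2102.04542.

\bibitem{Chen} L.~H.~Y. Chen. Poisson approximation for dependent trials. \emph{Ann. Probab.}, 3(3):534--545, 1975.

\bibitem{DMMS} S.~Dudycz, P.~Manurangsi, J.~Marcinkowski, and K.~Sornat. Tight approximation for proportional approval voting. In \emph{IJCAI}, 2020.

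\bibitem{FLZ} M.~Fahrbach, M.~Liaee, and M.~Zadimoghaddam. Accelerated relax-and-round for concave coverage problems. arXiv:2605.06900, 2026.

\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4):634--652, 1998.

\bibitem{FW} Y.~Filmus and J.~Ward. The power of local search: maximum coverage over a matroid. In \emph{STACS}, 2012. See also arXiv:1204.4526.

\bibitem{Gairing} M.~Gairing. Covering games: approximation through non-cooperation. In \emph{WINE}, 2009.

\bibitem{Manurangsi} P.~Manurangsi. Tight running time lower bounds for strong inapproximability of maximum $k$-coverage, unique set cover and related problems (via $t$-wise agreement testing theorem). In \emph{SODA}, 2020. arXiv:1910.11850.

\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Math. Program.}, 14:265--294, 1978.

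\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3):763--803, 1998.

\bibitem{Yan} Q.~Yan. Mechanism design via correlation gap. In \emph{SODA}, 2011. arXiv:1008.1843.

\end{thebibliography}

\end{document}
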